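\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\eu}{\hat{e}_1}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
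\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[A short proof of the stability criteria for Hadamard shocks]{A short proof of the stability criteria for classical shocks in compressible Hadamard materials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q74, 35L65, 35L67, 74J40}
\keywords{Lax shocks, Hadamard materials, uniform and weak stability, Lopatinski\u{\i} determinant.}

\begin{abstract}
Plaza and Vallejo determined which Lax shocks in a compressible hyperelastic material of Hadamard type are uniformly stable, and showed that all the others are weakly stable. This paper gives a short proof of their theorem, for every amplitude and every dimension $d\geq2$. The Lopatinski\u{\i} determinant is read off from the Taylor remainder of the stress. Up to a nonvanishing factor it is a quadratic form in the complex wave vector of the stable mode, and the range of that wave vector is described by one quadratic inequality. The theorem follows by comparing the form with the inequality.
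\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A planar shock front is a useful model only if its structure survives small multidimensional perturbations. By the work of Kreiss \cite{Kr}, Majda \cite{M1,M2} and M\'etivier \cite{Me}, this question is governed by a function of the space-time frequencies, the \emph{Lopatinski\u{\i} determinant}. The front is \emph{uniformly stable} if this function has no zeroes, and \emph{weakly stable} if it has zeroes but none of them corresponds to a growing mode. Appendix \ref{app} recalls the definitions, and \cite{BS} is a general reference. In a given model one must first evaluate the determinant and then find its zeroes. Both tasks tend to be laborious in elastodynamics, which has $d^2+d$ unknowns in dimension $d$.

A compressible \emph{Hadamard material} \cite{Jo} has the stored energy density
\begin{equation}\label{W}
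W(U)=\frac{\mu}{2}\tr(U^\top U)+h(J),\qquad J=\det U>0,
\end{equation}
where $U\in\R^{d\times d}$ is the deformation gradient, $d\geq2$, and $\mu>0$ is the shear modulus. Our hypotheses on the volumetric energy are
\begin{gather}
h\in C^3((0,\infty);\R),\tag{H$_1$}\label{H1}\\
h''(J)>0\quad\text{for all }J>0.\tag{H$_2$}\label{H2}
\end{gather}
Assuming in addition that $h'''<0$, Plaza and Vallejo \cite{PV} classified all Lax shocks in these materials. They attach to each shock an intensity $\alpha\neq0$ and a real parameter $\rho(\alpha)$. Their result, which is stated in full as Theorem \ref{main} below, is the following.

\begin{introtheorem}[Plaza and Vallejo]
Every Lax shock in a compressible Hadamard material is either uniformly or weakly stable. It is uniformly stable when $\rho(\alpha)\leq0$. When $\rho(\alpha)>0$, uniform stability is equivalent to the explicit inequality \eqref{crit}.
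\end{introtheorem}

The proof in \cite{PV} builds on the normal modes analysis of Freist\"uhler and Plaza \cite{FP}. It assembles the determinant from the full Hessian of $W$ and from Jacobi's identity for minors. The zeroes are then located by a change of frequency variables, a study of the branches of a square root along the imaginary axis and, for $\rho(\alpha)<0$, the argument principle, used as in \cite{JL}.

The Eulerian equations of compressible neo-Hookean materials have been studied in parallel. For $d=2$, Morando, Trakhinin and Trebeschi \cite{MTT} found a sufficient condition for uniform stability by the energy method. Using their result, Trakhinin \cite{Tr} proved that the condition is necessary and that the remaining shocks are weakly stable. Shafeev and Trakhinin \cite{ST} obtained the classification for $d=3$ from a determinant of order $13$. Phase boundaries in two-dimensional Hadamard materials, which are not Lax shocks, are treated in \cite{FMPV}.

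The purpose of this paper is to prove the theorem, in all dimensions at once, with very little computation. Sections \ref{secelast} and \ref{secshock} describe the equations and their shocks. Because $\det$ and $\Cof$ are affine along rank-one lines, the Taylor remainder of the stress across a shock has only two terms. This remainder is all that enters the Lopatinski\u{\i} determinant, which therefore reduces to a quadratic form $D(k)$ in the complex wave vector $k$ of the stable mode. In Section \ref{secnmodes} we do not solve for $k$ in terms of the frequencies. We determine instead the \emph{set} of values that $k$ takes, which is given by one quadratic inequality. In Section \ref{secstab} this inequality is inserted into $D$. That excludes growing modes for both signs of $\rho(\alpha)$ at once, and what remains is to find the range of a real quadratic on two half-lines.

Several ingredients come from earlier work. Reducing an extreme shock to a single mode goes back to Gardner and Kruskal \cite{GK}; see also \cite{BS,Tr}. The description of the shocks by $\alpha$, the left eigenvector and the resulting formula for the determinant are those of \cite{FP,PV}, and we derive them again. Both \cite{PV} and \cite{Tr} eliminate the temporal frequency from the determinant, and use this to exclude growing modes in part of the parameter range. The contributions here are the evaluation by a Taylor remainder and the use of Lemma \ref{lemrange} in place of the remaining analysis. The only outside result that the proof needs is Hersh's lemma, on which the definition of the determinant rests.

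\subsection*{On notation}
The product $p\cdot q=\sum_jp_jq_j$ is \emph{bilinear} on $\C^d$, with no conjugation, and $p\otimes q=pq^\top$. The first coordinate vector is $\eu$, the first column of a matrix $M$ is $M_1$, and $\Id$ is an identity matrix. For invertible $M$ we have $\Cof M=(\det M)M^{-\top}$, so $\Cof$ is multiplicative. Jumps across the shock are written $\llb\varphi\rrb=\varphi^+-\varphi^-$.

\section{Elastodynamics and characteristic speeds}\label{secelast}

\subsection{The equations of motion}
In Lagrangian coordinates, the deformation gradient $U$ and the velocity $v$ satisfy
\begin{equation}\label{model}
U_t-\nabla_xv=0,\qquad v_t-\Div_x\sigma(U)=0,\qquad \sigma(U)=\frac{\partial W}{\partial U}=\mu U+h'(J)\Cof U,
\end{equation}
with the constraint $\operatorname{curl}_xU=0$. This is a system $u_t+\sum_jf^j(u)_{x_j}=0$ for $u=(U,v)\in\R^n$, $n=d^2+d$. For $k\in\C^d$, the flux $f(k,u)=\sum_jk_jf^j(u)$ and its Jacobian $A(k,U)$ are given by
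\begin{equation}\label{flux}
f(k,u)=-\big(v\otimes k,\ \sigma(U)k\big),\qquad A(k,U)(F,w)=-\big(w\otimes k,\ \sigma'(U)[F]\,k\big),
\end{equation}
where $\sigma'(U)[F]$ is the derivative of $\sigma$ at $U$ in the direction $F$.

\subsection{The acoustic tensor and hyperbolicity}
Recall the elementary formula
\begin{equation}\label{rankone}
\det(U+w\otimes k)=\det U+w\cdot(\Cof U)k.
\end{equation}
Applied to $U$ and to its minors, it shows that \emph{$\det$ and $\Cof$ are affine along rank-one lines}.

The acoustic tensor is defined by $Q(k,U)w=\sigma'(U)[w\otimes k]\,k$. For real $k$ it is the symmetric matrix of the quadratic form
\[
w\mapsto\frac{d^2}{d\varepsilon^2}\Big|_{\varepsilon=0}W(U+\varepsilon\, w\otimes k)=\mu|k|^2|w|^2+h''(J)\big(w\cdot(\Cof U)k\big)^2 .
\]
Therefore
\begin{equation}\label{Q}
Q(k,U)=\mu(k\cdot k)\,\Id+h''(J)\,(\Cof U)k\otimes(\Cof U)k.
\end{equation}
Both sides are polynomials in $k$, so \eqref{Q} holds for all $k\in\C^d$.

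Let $k$ be a real unit vector. If $Qw=c^2w$ with $c\neq0$ and $w\neq0$, then $(-w\otimes k/c,\,w)$ is an eigenvector of $A(k,U)$ with eigenvalue $c$. The kernel of $A(k,U)$ contains the pairs $(F,0)$ with $\sigma'(U)[F]k=0$, so its dimension is at least $d^2-d$. Counting dimensions, we see that \eqref{model} is hyperbolic, with characteristic speeds
\begin{equation}\label{speeds}
0,\qquad\pm\sqrt{\mu},\qquad\pm\sqrt{\mu+h''(J)|(\Cof U)k|^2},
\end{equation}
of constant multiplicities $d^2-d$, $d-1$ and $1$, respectively.

\section{Classical shocks in Hadamard materials}\label{secshock}

\subsection{Jump conditions and shock parameters}
Consider a Lax shock with end states $u^\pm=(U^\pm,v^\pm)$, $J^\pm>0$, normal $\hat\nu$ and speed $s$. The intermediate speeds in \eqref{speeds} do not depend on the state, so the shock belongs to an extreme family. Replacing $(\hat\nu,s,u^\pm)$ by $(-\hat\nu,-s,u^\mp)$ if necessary, we may take it to be a $1$-shock. Since $W$ is isotropic, we may also take $\hat\nu=\eu$. Set
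\[
V=\Cof U^+,\qquad V^-=\Cof U^-,\qquad\theta=|V_1|^2,\qquad H=h''(J^+),\qquad\kappa=\mu+H\theta .
\]
The Lax inequalities \eqref{Lax} at $u^+$ say that $-\sqrt\kappa<s<-\sqrt\mu$, that is,
\begin{equation}\label{lax}
s<0,\qquad\mu<s^2<\kappa .
\end{equation}

The Rankine--Hugoniot conditions are $s\llb U\rrb+\llb v\rrb\otimes\eu=0$ and $s\llb v\rrb+\llb\sigma\rrb\eu=0$. By the first, $U^+$ and $U^-$ differ only in their first column, so $V^-_1=V_1$. The second then becomes $(s^2-\mu)\llb U_1\rrb=\llb h'(J)\rrb V_1$. Together with \eqref{rankone}, this gives
\begin{equation}\label{jumps}
\llb U\rrb=\alpha\,V_1\otimes\eu,\qquad\llb J\rrb=\alpha\theta,\qquad\llb h'(J)\rrb=\alpha(s^2-\mu)
\end{equation}
for a real number $\alpha$, the \emph{intensity} of the shock. It is nonzero because $u^+\neq u^-$.

\begin{definition}[stability parameter \cite{PV}]
We set
\[
\rho=\rho(\alpha)=(s^2-\mu)\Big(\frac1\theta-\frac{\alpha}{J^+}\Big)-H .
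\]
\end{definition}

In terms of the volume ratio $r=J^-/J^+=1-\alpha\theta/J^+>0$, this reads
\begin{equation}\label{Hrho}
H+\rho=\frac{r(s^2-\mu)}{\theta}>0 .
\end{equation}
We shall use two linear forms and two quadratic forms on $\C^d$:
\begin{equation}\label{forms}
\begin{aligned}
\eta(k)&=V_1\cdot Vk, &\qquad P(k)&=\theta\,Vk\cdot Vk-\eta(k)^2,\\
g(k)&=\mu k_1+H\eta(k), &\qquad G(k)&=\mu\,k\cdot k+H\,Vk\cdot Vk .
\end{aligned}
\end{equation}
On $\R^d$ the form $G$ is positive definite, and $P\geq0$ by the Cauchy--Schwarz inequality. For $c\in\C$,
\begin{equation}\label{shift}
\begin{aligned}
\eta(k+c\eu)&=\eta(k)+\theta c, &\qquad P(k+c\eu)&=P(k),\\
g(k+c\eu)&=g(k)+\kappa c, &\qquad G(k+c\eu)&=G(k)+2c\,g(k)+\kappa c^2 .
\end{aligned}
\end{equation}

\subsection{The Taylor remainder of the stress}

\begin{lemma}\label{lemR}
Let $R=\llb\sigma\rrb-\sigma'(U^+)\big[\llb U\rrb\big]$. Then $Vk\cdot Rk=-\alpha D(k)$ for all $k\in\C^d$, where
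\begin{equation}\label{D}
D(k)=\frac{\kappa-s^2}{\theta}\,\eta(k)^2-\rho\,P(k).
\end{equation}
\end{lemma}

\begin{proof}
Since $\llb U\rrb$ has rank one, the derivatives of $\det$ and $\Cof$ at $U^+$ in this direction are the jumps $\llb J\rrb$ and $V-V^-$. Hence
\begin{align*}
\llb\sigma\rrb&=\mu\llb U\rrb+h'(J^+)V-h'(J^-)V^-,\\
\sigma'(U^+)\big[\llb U\rrb\big]&=\mu\llb U\rrb+h'(J^+)(V-V^-)+H\llb J\rrb V .
\end{align*}
Subtracting and using \eqref{jumps}, we get $R=\alpha\big((s^2-\mu)V^--H\theta V\big)$.

Next, $V_1^\top U^+=J^+\eu^\top$, so $U^-=SU^+$ with $S=\Id-(\alpha/J^+)V_1\otimes V_1$. The matrix $S$ multiplies $V_1$ by $r$ and fixes $V_1^\perp$ pointwise. Thus $\Cof S=rS^{-1}$ fixes $V_1$ and multiplies $V_1^\perp$ by $r$, which means that
\[
V^-=\Big(r\,\Id+\frac{1-r}{\theta}\,V_1\otimes V_1\Big)V .
\]
It follows that $\theta\,Vk\cdot V^-k=\eta(k)^2+rP(k)$, while $\theta\,Vk\cdot Vk=\eta(k)^2+P(k)$. Therefore
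\[
\frac1\alpha\,Vk\cdot Rk=\Big(\frac{s^2-\mu}{\theta}-H\Big)\eta(k)^2+\Big(\frac{r(s^2-\mu)}{\theta}-H\Big)P(k)=-D(k). \qedhere
\]
\end{proof}

\section{Normal modes analysis}\label{secnmodes}

Let $\Gamma^+$ and $\Gamma$ be the frequency cones \eqref{cones}, on which $\Re\lambda>0$ and $\Re\lambda\geq0$, respectively. Write $A(k)=A(k,U^+)$. Given a frequency $(\lambda,\xi)$ and a number $\beta\in\C$, put
\begin{equation}\label{kz}
k=-\beta\eu+\ii\xi,\qquad z=\lambda+s\beta .
\end{equation}
A linear functional $l\neq0$ is a left eigenvector of the matrix $\cA(\lambda,\xi)$ in \eqref{AK}, with eigenvalue $\beta$, exactly when
\begin{equation}\label{left}
l\,A(k)=-z\,l .
\end{equation}
We always write $k=a\eu+\ii b$, with $a=-\Re\beta$ and $b\in\R^d$. Then
\begin{equation}\label{Rez}
\Re z=\Re\lambda+|s|a .
\end{equation}

\subsection{The stable left eigenvector}

\begin{lemma}\label{lemmode}
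For $(\lambda,\xi)\in\Gamma^+$, the stable eigenvalue $\beta$ of $\cA(\lambda,\xi)$ is the only root with $\Re\beta<0$ of
\begin{equation}\label{disp}
z^2=G(k).
\end{equation}
It extends continuously to $\Gamma$, and $z\neq0$, $k\neq0$ throughout $\Gamma$. The functional
\begin{equation}\label{l}
l(F,w)=Vk\cdot\big(zw+\sigma'(U^+)[F]\,k\big)
\end{equation}
is continuous and nonzero on $\Gamma$, and it satisfies \eqref{left}.
\end{lemma}

\begin{proof}
Equation \eqref{disp} is quadratic in $\beta$, with leading coefficient $s^2-\kappa\neq0$. On $\Gamma^+$ it has no imaginary root: $a=0$ would give $z^2=-G(b)\leq0$, whereas $\Re z>0$ by \eqref{Rez}. For $\xi=0$ the roots are $\lambda/(|s|\pm\sqrt\kappa)$, which lie in opposite half-planes. Since $\Gamma^+$ is connected, there is always exactly one root $\beta$ with $\Re\beta<0$, and it is continuous on $\Gamma^+$.

At a boundary frequency the equation has at most two roots. A small ball around that frequency meets $\Gamma^+$ in a convex set, on which $\beta$ must stay close to just one of them. So $\beta$ extends continuously to $\Gamma$, where $a\geq0$ and \eqref{disp} still holds. If $z=0$, then $a=0$ by \eqref{Rez}, and then $b=0$ by \eqref{disp}. This forces $(\lambda,\xi)=0$, which is not in $\Gamma$. Hence $z\neq0$, so $k\neq0$ by \eqref{disp}, and $l\neq0$.

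Finally, $Q=Q(k,U^+)$ is symmetric, and $QVk=G(k)Vk=z^2Vk$ by \eqref{Q}. From \eqref{flux},
\[
l\big(A(k)(F,w)\big)=-Vk\cdot\big(z\,\sigma'(U^+)[F]\,k+Qw\big)=-z\,l(F,w).
\]
This is \eqref{left}. In particular, on $\Gamma^+$ the root $\beta$ is an eigenvalue of $\cA$, so it is the stable one.
\end{proof}

\subsection{The range of the wave vector}
From now on $k=k(\lambda,\xi)$ is the wave vector \eqref{kz} of the stable mode. To describe its range, define
\begin{equation}\label{E}
E(b)=G(b)-\frac{g(b)^2}{s^2},\qquad b\in\R^d .
\end{equation}

\begin{lemma}\label{lemrange}
The map $(\lambda,\xi)\mapsto k$ sends $\Gamma$ onto the set
\[
\cS=\big\{a\eu+\ii b\neq0\;:\;a\geq0,\ b\in\R^d,\ E(b)\leq(\kappa-s^2)a^2\big\}.
\]
\end{lemma}

\begin{proof}
Let $k=a\eu+\ii b$ with $a>0$. This vector determines $\beta$ and $\xi$. By Lemma \ref{lemmode} and \eqref{Rez}, it comes from a point of $\Gamma^+$ if and only if $G(k)$ has a square root $z=X+\ii Y$ with $X>|s|a$. By \eqref{shift}, each square root satisfies
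\[
X^2-Y^2=\kappa a^2-G(b),\qquad XY=a\,g(b).
\]
Consequently
\begin{equation}\label{identity}
(X^2-s^2a^2)(Y^2+s^2a^2)=s^2a^2\big((\kappa-s^2)a^2-E(b)\big).
\end{equation}
So the image of $\Gamma^+$ is the set where $a>0$ and $E(b)<(\kappa-s^2)a^2$. By continuity, and because $k\neq0$, the image of $\Gamma$ lies in $\cS$.

Conversely, let $k\in\cS$. For every $\varepsilon>0$, the vector $k+\varepsilon\eu$ satisfies the strict inequalities, so it comes from some $(\lambda_\varepsilon,\xi)\in\Gamma^+$. By \eqref{kz} and \eqref{disp}, $\lambda_\varepsilon$ stays bounded as $\varepsilon\to0$. Let $\lambda$ be a limit point. If $(\lambda,\xi)=0$, then \eqref{disp} gives $s^2k_1^2=\kappa k_1^2$ in the limit, so $k=0$, which is excluded. Hence $(\lambda,\xi)\in\Gamma$, and its wave vector is $k$ by continuity.
\end{proof}

\begin{remark}
For $a=0$, the condition $E(b)\leq0$ says that the normal group velocity $\partial\sqrt{G(b)}/\partial b_1$ has modulus at least $|s|$. Conditions of this kind are familiar from the D'yakov--Kontorovich theory of gas shocks \cite[\S90]{LL}. For fixed $\xi\neq0$, the boundary of the corresponding slice of $\cS$ consists of a half-ellipse and two rays. Up to an affine map, it is the curve that appears in the winding number argument of \cite{PV}.
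\end{remark}

\section{Stability results}\label{secstab}

\subsection{The Lopatinski\u{\i} determinant}

\begin{proposition}\label{propdet}
With $l$ as in \eqref{l}, the Lopatinski\u{\i} determinant \eqref{Delta} is $\Delta=\alpha\,z\,D(k)$ on $\Gamma$.
\end{proposition}

\begin{proof}
Add $\beta$ times the Rankine--Hugoniot relation $s\llb u\rrb-\llb f(\eu,u)\rrb=0$ to the jump vector $\cK$ in \eqref{AK}. This gives $\cK=z\llb u\rrb+\llb f(k,u)\rrb$. By \eqref{left}, \eqref{flux}, \eqref{l} and Lemma \ref{lemR},
\[
l\,\cK=l\big(\llb f(k,u)\rrb-A(k)\llb u\rrb\big)=l(0,-Rk)=-z\,Vk\cdot Rk=\alpha\,z\,D(k). \qedhere
\]
\end{proof}

Since $\alpha z\neq0$, Lemma \ref{lemrange} shows that \emph{the shock is uniformly stable if and only if $D$ has no zero in $\cS$}. By \eqref{shift},
\begin{equation}\label{Dab}
D(a\eu+\ii b)=\frac{\kappa-s^2}{\theta}\big(\theta a+\ii\eta(b)\big)^2+\rho\,P(b).
\end{equation}

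\subsection{Absence of growing modes}
Suppose that $b\in\R^d$ satisfies $\eta(b)=0$. Then $g(b)=\mu b_1$ and $G(b)=\mu|b|^2+HP(b)/\theta$. Because $s^2>\mu$, it follows that
\begin{equation}\label{key}
\theta E(b)>HP(b)\geq0\qquad\text{whenever }\eta(b)=0,\ b\neq0 .
\end{equation}
(This inequality appears in \cite[\S5]{PV} in other variables.)

\begin{proposition}\label{propweak}
If $D$ vanishes at $k=a\eu+\ii b\in\cS$, then $a=0$ and $\rho>0$.
\end{proposition}

\begin{proof}
If $b=0$, then $D(k)=(\kappa-s^2)\theta a^2>0$. If $b\neq0$ and $\eta(b)=0$, then the definition of $\cS$, \eqref{key} and \eqref{Hrho} give
\[
D(k)=(\kappa-s^2)\theta a^2+\rho P(b)\geq\theta E(b)+\rho P(b)>(H+\rho)P(b)\geq0 .
\]
So $\eta(b)\neq0$ at a zero. The imaginary part of \eqref{Dab} now yields $a=0$. The real part yields $\rho P(b)=(\kappa-s^2)\eta(b)^2/\theta>0$, and hence $\rho>0$.
\end{proof}

\subsection{Zeroes on the imaginary axis and the stability criteria}
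For tangential frequencies, that is, for $\xi\in\R^d$ with $\xi_1=0$, set
\[
\zeta(\xi)=G(\xi)-\frac{H^2}{\kappa}\,\eta(\xi)^2,\qquad\tau=\frac{\mu\sqrt{\kappa-s^2}}{|s|\sqrt{\kappa}\,\theta}.
\]
The proof below shows that $\zeta(\xi)>0$ for $\xi\neq0$. The quantities $\theta$, $\kappa$, $\tau$, $\eta(\xi)$, $P(\xi)$, $\zeta(\xi)$ are those denoted by $\theta_{11}^+$, $\kappa_2^+$, $\tau^+$, $\eta^+$, $P^+$, $\zeta^+$ in \cite{PV}.

\begin{theorem}[stability criteria]\label{main}
Let $d\geq2$, and let the energy \eqref{W} satisfy \eqref{H1} and \eqref{H2}. For every Lax $1$-shock, of any intensity $\alpha\neq0$, the following hold.
\begin{itemize}
\item[(a)] The shock is uniformly stable whenever $\rho(\alpha)\leq0$.
\item[(b)] For $\rho(\alpha)>0$, uniform stability is equivalent to
\begin{equation}\label{crit}
\Big(\sqrt{\zeta(\xi)}+\tau\eta(\xi)\Big)^2-\frac{\rho(\alpha)\,\kappa}{s^2\theta}\,P(\xi)>0\qquad\text{for all tangential }\xi\neq0 .
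\end{equation}
If \eqref{crit} fails, the shock is weakly stable.
\end{itemize}
\end{theorem}

\begin{proof}
On $\Gamma^+$ we have $a>0$, so $\Delta$ has no zero there by Propositions \ref{propdet} and \ref{propweak}. Thus the shock is either uniformly or weakly stable. The same two propositions prove (a).

It remains to decide whether $D(\ii b)=0$ for some real $b\neq0$ with $E(b)\leq0$. Write $b=b_1\eu+\xi$ with $\xi$ tangential. Since $g(\xi)=H\eta(\xi)$, the formulae \eqref{shift} give
\[
P(b)=P(\xi),\qquad G(b)=\zeta(\xi)+\frac{g(b)^2}{\kappa},\qquad\kappa\,\eta(b)=\theta\,g(b)+\mu\,\eta(\xi).
\]
Let $c=\sqrt{s^{-2}-\kappa^{-1}}$, so that $\tau=\mu c/\theta$. For fixed $\xi$, the number $y=c\,g(b)$ runs over $\R$ as $b_1$ does. In this variable,
\[
E(b)=\zeta(\xi)-y^2,\qquad\eta(b)=\frac{\theta}{c\kappa}\big(y+\tau\eta(\xi)\big),\qquad D(\ii b)=\rho P(\xi)-\frac{s^2\theta}{\kappa}\big(y+\tau\eta(\xi)\big)^2 .
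\]

If $\xi=0$, then $y\neq0$ and $D(\ii b)\neq0$. Let $\xi\neq0$. At $y=-\tau\eta(\xi)$ we have $\eta(b)=0$, so \eqref{key} gives $\zeta(\xi)>\tau^2\eta(\xi)^2$. The condition $E(b)\leq0$ means $|y|\geq\sqrt{\zeta(\xi)}$. On these two half-lines, $(y+\tau\eta(\xi))^2$ therefore takes exactly the values greater than or equal to $(\sqrt{\zeta(\xi)}-\tau|\eta(\xi)|)^2$. Hence $D$ has no zero in $\cS$ with tangential frequency $\xi$ if and only if
\[
\Big(\sqrt{\zeta(\xi)}-\tau|\eta(\xi)|\Big)^2>\frac{\rho\,\kappa}{s^2\theta}\,P(\xi).
\]
As $\eta$ is odd while $\zeta$ and $P$ are even, this holds exactly when the inequality in \eqref{crit} holds at both $\xi$ and $-\xi$. This proves (b).
\end{proof}

\subsection{Applications}
As a check, we recover the two examples of \cite{PV}. Here $K$ denotes the bulk modulus.

\subsubsection{The two-dimensional Ciarlet--Geymonat model}
For any $h$, the state $U^+=\Id$ gives $\theta=1$, $\eta(\xi)=0$, $P(\xi)=|\xi|^2$ and $\zeta(\xi)=\kappa|\xi|^2$. Uniform stability is then equivalent to $\rho<s^2$. In this model $h'(J)=-\mu/J+(K-\mu)(J-1)$ with $K>\mu$, and the Lax shocks have $\alpha<0$. From \eqref{jumps} we find $s^2=K+\mu/(1-\alpha)$ and $\rho=-(K-\mu)\alpha$. So the shock is uniformly stable exactly when $(K-\mu)\alpha^2+\mu\alpha<K+\mu$, that is, when
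\[
-\frac{\mu+\sqrt{\mu^2+4(K^2-\mu^2)}}{2(K-\mu)}<\alpha<0 .
\]

\subsubsection{The Blatz model}
Here $h'(J)=c_0-c_1/J$, with constants $c_0$ and $c_1>0$. By \eqref{jumps} and \eqref{Hrho}, $H+\rho=r\,c_1/(J^+J^-)=H$. Thus $\rho=0$, and every Lax shock is uniformly stable.

\section{Discussion}

Beyond the jump relations, the proof uses only the inequalities $\mu<s^2<\kappa$ and $J^\pm>0$. The bound $s^2<\kappa$ produces the stable mode and the set $\cS$. The bound $s^2>\mu$, which says that the shock is faster than the shear waves, gives \eqref{key}. Together with $J^-/J^+>0$ it also gives \eqref{Hrho}. The hypothesis $h'''<0$ of \cite{PV} ensures that every $\alpha<0$ yields a Lax shock, but it plays no role once a Lax shock is given. Moreover, Lemma \ref{lemmode} shows that the factor $z=\lambda+s\beta$ does not vanish even for $\Re\lambda=0$, so the curl-free constraint is not needed in order to discard it.

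Theorem \ref{main} concerns the Lopatinski\u{\i} conditions. As in \cite{PV}, its nonlinear consequences come from the theory of Majda and M\'etivier \cite{M1,M2,Me}, to which nothing is added here.

Two steps of the proof are not tied to Hadamard materials. The identity $l\,\cK=l(\llb f(k,u)\rrb-A(k)\llb u\rrb)$ holds for any $1$-shock. Up to sign, the vector on its right is the relative flux of the relative entropy method \cite{Da}. Likewise, \eqref{identity} applies whenever the stable mode obeys a quadratic dispersion relation of the form \eqref{disp}.

\appendix

\section{The Lopatinski\u{\i} conditions for an extreme shock}\label{app}

We recall the standard definitions \cite{M1,BS}, with the conventions of \cite{PV}. Let $u_t+\sum_jf^j(u)_{x_j}=0$ be a hyperbolic system of $n$ conservation laws with constant multiplicities, and put $f(k,u)=\sum_jk_jf^j(u)$. Let $a_1(u)\leq\dots\leq a_n(u)$ be the characteristic speeds in a unit direction $\hat\nu$. A planar front takes distinct constant values $u^\pm$ on the sets $\pm(x\cdot\hat\nu-st)>0$. It is a \emph{Lax $p$-shock} if $s\llb u\rrb=\llb f(\hat\nu,u)\rrb$ and
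\begin{equation}\label{Lax}
a_{p-1}(u^-)<s<a_p(u^-),\qquad a_p(u^+)<s<a_{p+1}(u^+),
\end{equation}
where $a_0=-\infty$ and $a_{n+1}=+\infty$.

Take $p=1$ and $\hat\nu=\eu$, and let $A(k)$ be the Jacobian of $f(k,\cdot)$ at $u^+$. The frequency cones are
\begin{equation}\label{cones}
\Gamma=\big\{(\lambda,\xi)\in\C\times\R^d:\ \Re\lambda\geq0,\ \xi_1=0,\ (\lambda,\xi)\neq0\big\},\qquad\Gamma^+=\Gamma\cap\{\Re\lambda>0\}.
\end{equation}
By homogeneity, it makes no difference whether one normalizes $|\lambda|^2+|\xi|^2=1$. Define
\begin{equation}\label{AK}
\cA(\lambda,\xi)=\big(\lambda\Id+\ii A(\xi)\big)\big(A(\eu)-s\Id\big)^{-1},\qquad\cK(\lambda,\xi)=\lambda\llb u\rrb+\ii\llb f(\xi,u)\rrb .
\end{equation}

In this setting, \emph{Hersh's lemma} \cite{He,BS} states that for $(\lambda,\xi)\in\Gamma^+$ the matrix $\cA$ has one simple eigenvalue $\beta$ with negative real part, and that its other $n-1$ eigenvalues have positive real part. The unstable subspace of $\cA$ is thus a hyperplane, namely the kernel of a left eigenvector $l$ for $\beta$. For $\Re\lambda=0$ this hyperplane is defined by continuity. (For \eqref{model}, Lemma \ref{lemmode} exhibits the continuous extension.)

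The Lopatinski\u{\i} determinant is the determinant of $\cK$ together with a basis of this hyperplane. If $l$ is chosen continuous and nonzero on $\Gamma$, then up to a nonvanishing factor it equals
\begin{equation}\label{Delta}
\Delta(\lambda,\xi)=l(\lambda,\xi)\,\cK(\lambda,\xi).
\end{equation}

\begin{definition}
The shock is \emph{uniformly stable} if $\Delta\neq0$ throughout $\Gamma$. It is \emph{weakly stable} if $\Delta\neq0$ on $\Gamma^+$ but $\Delta$ vanishes somewhere on $\Gamma\setminus\Gamma^+$. It is \emph{strongly unstable} if $\Delta$ vanishes somewhere on $\Gamma^+$.
\end{definition}

\begin{thebibliography}{99}

\bibitem{BS} S.~Benzoni-Gavage and D.~Serre, \emph{Multidimensional Hyperbolic Partial Differential Equations: First-Order Systems and Applications}, Oxford University Press, 2007.

\bibitem{Da} C.~M. Dafermos, \emph{Hyperbolic Conservation Laws in Continuum Physics}, 4th ed., Springer, 2016.

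\bibitem{FMPV} H.~Freist\"uhler, L.~Morales, R.~G. Plaza and F.~Vallejo, \emph{Dynamical stability of planar phase boundaries for hyperelastic materials of Hadamard type}, preprint, 2026, arXiv:2606.28711.

\bibitem{FP} H.~Freist\"uhler and R.~G. Plaza, \emph{Normal modes and nonlinear stability behaviour of dynamic phase boundaries in elastic materials}, Arch. Ration. Mech. Anal. \textbf{186} (2007), 1--24.

\bibitem{GK} C.~S. Gardner and M.~D. Kruskal, \emph{Stability of plane magnetohydrodynamic shocks}, Phys. Fluids \textbf{7} (1964), 700--706.

\bibitem{He} R.~Hersh, \emph{Mixed problems in several variables}, J. Math. Mech. \textbf{12} (1963), 317--334.

\bibitem{JL} H.~K. Jenssen and G.~Lyng, appendix to K.~Zumbrun, \emph{Stability of large-amplitude shock waves of compressible Navier--Stokes equations}, in Handbook of Mathematical Fluid Dynamics, Vol.~III, North-Holland, 2004.

\bibitem{Jo} F.~John, \emph{Plane elastic waves of finite amplitude. Hadamard materials and harmonic materials}, Comm. Pure Appl. Math. \textbf{19} (1966), 309--341.

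\bibitem{Kr} H.-O. Kreiss, \emph{Initial boundary value problems for hyperbolic systems}, Comm. Pure Appl. Math. \textbf{23} (1970), 277--298.

\bibitem{LL} L.~D. Landau and E.~M. Lifshitz, \emph{Fluid Mechanics}, 2nd ed., Pergamon Press, 1987.

\bibitem{M1} A.~Majda, \emph{The stability of multidimensional shock fronts}, Mem. Amer. Math. Soc. \textbf{41} (1983), no.~275.

\bibitem{M2} A.~Majda, \emph{The existence of multidimensional shock fronts}, Mem. Amer. Math. Soc. \textbf{43} (1983), no.~281.

\bibitem{Me} G.~M\'etivier, \emph{Stability of multidimensional shocks}, in Advances in the Theory of Shock Waves, Birkh\"auser, 2001, 25--103.

\bibitem{MTT} A.~Morando, Y.~Trakhinin and P.~Trebeschi, \emph{Structural stability of shock waves in 2D compressible elastodynamics}, Math. Ann. \textbf{378} (2020), 1471--1504.

\bibitem{PV} R.~G. Plaza and F.~Vallejo, \emph{Stability of classical shock fronts for compressible hyperelastic materials of Hadamard type}, Arch. Ration. Mech. Anal. \textbf{243} (2022), 943--1017; arXiv:2011.06140.

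\bibitem{ST} A.~Shafeev and Y.~Trakhinin, \emph{Three-dimensional structural stability of shock waves in elastodynamics}, Z. Angew. Math. Phys. \textbf{76} (2025), article 188; arXiv:2506.23572.

\bibitem{Tr} Y.~Trakhinin, \emph{On weak stability of shock waves in 2D compressible elastodynamics}, J. Hyperbolic Differ. Equ. \textbf{19} (2022), 157--173; arXiv:2102.08916.

\end{thebibliography}

\end{document}
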